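\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}

\title[An F-Injective Ring That Is Not FP-Injective]
{A Commutative F-Injective Ring\\ That Is Not FP-Injective}
\author{Claude}
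\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether every F-injective ring is FP-injective has been an open
question.  We give a countable commutative counterexample, and we prove
that the only implications among the \((m,n)\)-injectivity conditions
are the trivial ones, even for commutative local rings.  The same method
produces an almost pure act over a commutative monoid that is not
absolutely pure.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, rings are commutative and unital.  We write
\(\N=\{1,2,\ldots\}\) and order \(\N^2\) componentwise.  A subset of
\(\N^2\) is a \emph{lower set} if it contains every pair lying below one
of its members.

\begin{definition}
Let \(R\) be a ring and let \(m,n\in\N\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(R\) is \emph{\((m,n)\)-injective} if every homomorphism from an
\(n\)-generated submodule of \(R^m\) to \(R\) extends to \(R^m\).
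\item \(R\) is \emph{\(n\)-injective} if it is \((1,n)\)-injective, and
\emph{F-injective} if it is \(n\)-injective for all \(n\).
\item \(R\) is \emph{FP-injective} if it is \((m,n)\)-injective for all
\(m\) and \(n\).
\end{enumerate}
\end{definition}

The set
\[
  \Lambda(R)=\{(m,n)\in\N^2:R\text{ is \((m,n)\)-injective}\}
\]
is always a lower set.  F-injectivity says that \(\Ext^1_R(R/I,R)=0\)
for all finitely generated ideals \(I\), and FP-injectivity says that
\(\Ext^1_R(M,R)=0\) for all finitely presented modules \(M\).  The
second condition implies the first.  The converse would be a finite
version of Baer's criterion.

The extension property for finitely generated ideals goes back to Ikeda
and Nakayama \cite{IkedaNakayama}, and Gupta studied it for modules
\cite{Gupta}.  FP-injective, or absolutely pure, modules were introduced
by Maddox \cite{Maddox} and Stenstr\"om \cite{Stenstrom}.  Stenstr\"om
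showed in 1970 that the two properties agree for modules over a coherent
ring.  The two-parameter conditions are due to Chen, Ding, Li, and Zhou
\cite{CDLZ}.  A noncommutative ring of Bj\"ork is right \(1\)-injective
but not right \(2\)-injective; see \cite[Chapter~5]{NicholsonYousif}.
Al-Kawarit and Couchot compared the analogous purity and injectivity
conditions for modules and separated several of them
\cite{AlKawaritCouchot}.  These results leave the following question.

\begin{question}\label{question:main}
Is every right F-injective ring, commutative or not, right FP-injective?
\end{question}

Shen and Chen record this as unknown \cite{ShenChen}, as does Shen in
his study of rings in which homomorphisms extend from countably
generated right ideals \cite{Shen}.  In July 2026, Parra and P\'erez
reported both this question and its version for modules as open
\cite[Remark~4.7]{ParraPerez}.  The answer to both is no, and it remains
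no if one tests ideals with any prescribed infinite number of
generators.

\begin{theorem}\label{thm:main}
There is a countable ring that is F-injective but not
\((2,1)\)-injective, and hence not FP-injective.  Moreover, for every
infinite cardinal \(\mu\) there is a ring \(R\), not
\((2,1)\)-injective, such that every homomorphism from a
\(\mu\)-generated ideal of \(R\) to \(R\) extends to \(R\).
\end{theorem}

We also determine all possible sets \(\Lambda(R)\).

\begin{theorem}\label{thm:all}
Every lower set in \(\N^2\) equals \(\Lambda(R)\) for some countable
ring \(R\).  The ring can be chosen to be local with nil maximal ideal.
\end{theorem}

Thus \(n\)-injectivity never implies \((n+1)\)-injectivity.  Also, for
each \(r\), there is a local ring that is \((m,n)\)-injective whenever
\(m\leq r\) or \(n\leq r\), but is not FP-injective.  The first two rows
of Table~\ref{tab:summary} are known, and they show that no
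counterexample to Question~\ref{question:main} is commutative and
reduced, or coherent.  For the first row, note that in a reduced ring
\(a^2\mapsto a\) defines a homomorphism \(Ra^2\to R\), which extends
only if \(a\in Ra^2\).

\begin{table}[htbp]
\centering
\caption{Finite injectivity conditions on a commutative ring.}
\label{tab:summary}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l@{\hspace{1.5em}}l@{}}
\toprule
Hypothesis & Consequence\\
\midrule
Reduced and \(1\)-injective
& Von Neumann regular, hence FP-injective.\\
Coherent and F-injective
& FP-injective \cite{Stenstrom}.\\
F-injective
& Need not be \((2,1)\)-injective (Theorem~\ref{thm:main}).\\
Local, with \(\Lambda(R)\) containing a lower set \(\Lambda\)
& No pair outside \(\Lambda\) need lie in \(\Lambda(R)\)
(Theorem~\ref{thm:all}).\\
\bottomrule
\end{tabular}
\end{table}

There is a parallel problem for a right act \(E\) over a monoid \(S\).
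An \emph{equation} over \(E\) has the form \(x\sigma=x'\sigma'\) or
\(x\sigma=e\), where \(x,x'\) are variables, possibly equal,
\(\sigma,\sigma'\in S\), and \(e\in E\).  A set of equations is
\emph{consistent} if it is solvable in some \(S\)-act containing \(E\).
The act is \emph{\(n\)-absolutely pure} if every finite consistent set
in at most \(n\) variables is solvable in \(E\).  It is \emph{almost
pure} if this holds for \(n=1\), and \emph{absolutely pure} if this
holds for all \(n\).  Yang and Gould proved that almost pure acts over
right coherent monoids, and over certain other monoids, are absolutely
pure \cite{YangGould}.  Their work leaves open whether this is true over
every monoid.  It is not.

\begin{theorem}\label{thm:acts}
For every \(n\in\N\) there are a countable commutative monoid \(S\) and
a countable \(S\)-act that is \(n\)-absolutely pure but not
\((n+1)\)-absolutely pure.
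\end{theorem}

The method comes from the recent construction, by Tran and Nguyen, of a
reduced non-McCoy ring with the annihilator condition and \((A_2)\)
\cite{TranNguyen}.  They repeat each point of a subset of punctured
affine space infinitely often and adjoin the finitely supported
functions.  Errors at finitely many coordinates can then be corrected,
while the obstruction at the missing origin persists.  Rings of this
shape belong to the older family of \(A+B\) constructions; see
\cite{Huckaba,Lucas}.  We replace the field at each point by a
self-injective ring and apply the correction argument of
\cite[Lemma~3.1]{TranNguyen} to linear systems.

Section~\ref{sec:functions} converts injectivity of such a ring into
purity of a ring extension.  Section~\ref{sec:plane} applies this to the
punctured plane.  Section~\ref{sec:finite} constructs finite-dimensional
extensions with prescribed purity, from which Section~\ref{sec:local}
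derives Theorem~\ref{thm:all}.  Acts are treated in
Section~\ref{sec:acts}.

\section{Function rings and linear systems}\label{sec:functions}

An \emph{\((m,n)\)-system} over a ring \(R\) is a system \(\Phi x=b\) of
\(n\) linear equations in \(m\) unknowns, so that
\(\Phi\in R^{n\times m}\) and \(b\in R^n\).  It is \emph{compatible} if
\[
  \lambda\Phi=0\quad\Longrightarrow\quad\lambda b=0
\]
for every row vector \(\lambda\) over \(R\).  In this section and the
next, \(m\) is finite but \(n\) may be an infinite cardinal; in that
case \(\lambda\) is required to have finitely many nonzero entries.

Compatibility means that sending the \(i\)th row of \(\Phi\) to \(b_i\)
defines a homomorphism from the row module of \(\Phi\) to \(R\).  A
solution is the same thing as an extension of this homomorphism to
\(R^m\).  Hence \(R\) is \((m,n)\)-injective if and only if every
compatible \((m,n)\)-system over \(R\) is solvable in \(R\).  Padding a
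system with zero rows and columns shows that \(\Lambda(R)\) is a lower
set.  A system that is solvable in a ring containing \(R\) is
compatible.

We call a ring extension \(A\subseteq G\) \emph{\((m,n)\)-pure} if every
\((m,n)\)-system over \(A\) that is solvable in \(G\) is solvable in
\(A\).

Let \((G_p)_{p\in X}\) be a family of self-injective rings, and let
\(A\) be a subring of \(G=\prod_{p\in X}G_p\).  Fix an infinite regular
cardinal \(\kappa\); the main case is \(\kappa=\aleph_0\).  Put
\[
  \Omega=X\times\kappa,\qquad Q=\prod_{(p,j)\in\Omega}G_p,
\]
and define \(\Delta:G\to Q\) by \((\Delta g)(p,j)=g(p)\).  The set
\(D=\{d\in Q:|\Supp(d)|<\kappa\}\) is an ideal of \(Q\), so
\begin{equation}\label{eq:ring}
  R=\Delta A+D
\end{equation}
is a subring of \(Q\).  If \(a\neq0\), the support of \(\Delta a\)
contains a whole fiber \(\{p\}\times\kappa\).  Thus
\(\Delta A\cap D=0\), and there is a ring homomorphism
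\[
  \rho:R\longrightarrow A,\qquad \Delta a+d\longmapsto a.
\]

\begin{lemma}\label{lem:dictionary}
Let \(R\) be as in \eqref{eq:ring}, let \(m\in\N\), and let
\(1\leq n<\kappa\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item An \((m,n)\)-system over \(R\) is compatible if and only if it is
solvable in \(Q\).
\item \(R\) is \((m,n)\)-injective if and only if \(A\subseteq G\) is
\((m,n)\)-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), solvability in \(Q\) implies compatibility because
\(R\subseteq Q\).  Conversely, let \(\Phi x=b\) be compatible and fix
\(\omega=(p,j)\in\Omega\).  Suppose that \(\lambda\Phi(\omega)=0\) for a
row \(\lambda\) over \(G_p\).  Regard the entries of \(\lambda\) as
elements of \(D\) vanishing away from \(\omega\).  Then
\(\lambda\Phi=0\) in \(R\), so \(\lambda b(\omega)=0\).  The system
\(\Phi(\omega)x=b(\omega)\) is therefore compatible over the
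self-injective ring \(G_p\), and it has a solution there.  These
solutions, as \(\omega\) varies, form a solution in \(Q\).

For (b), assume first that \(A\subseteq G\) is \((m,n)\)-pure.  Let
\(\Phi x=b\) be a compatible \((m,n)\)-system over \(R\), and let
\(q\in Q^m\) be a solution given by (a).  Put \(\Phi_0=\rho(\Phi)\) and
\(b_0=\rho(b)\).  Let \(F\subseteq\Omega\) be the union of the supports
of the entries of \(\Phi-\Delta\Phi_0\) and \(b-\Delta b_0\).  Since
\(\kappa\) is regular and \(n<\kappa\), we have \(|F|<\kappa\).  Each
fiber \(\{p\}\times\kappa\) thus contains some \(\omega\notin F\), and
\(q(\omega)\) solves \(\Phi_0x=b_0\) in \(G_p\).  Hence \(\Phi_0x=b_0\)
is solvable in \(G\), and by purity it has a solution \(x_0\in A^m\).
The vector that agrees with \(q\) on \(F\) and with \(\Delta x_0\) off
\(F\) lies in \(R^m\) and solves \(\Phi x=b\).

Now assume that \(R\) is \((m,n)\)-injective, and let \(\Phi_0x=b_0\) be
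an \((m,n)\)-system over \(A\) that is solvable in \(G\).  Then
\((\Delta\Phi_0)x=\Delta b_0\) is solvable in \(Q\).  It is therefore
compatible and has a solution in \(R\), which \(\rho\) carries to a
solution in \(A\).
\end{proof}

We shall use one standard source of self-injective rings.  Let \(H\) be
a finite-dimensional algebra over a field \(k\), with a linear form
\(\theta\) such that the pairing \((g,h)\mapsto\theta(gh)\) is
nondegenerate.  Then \(H\cong\Hom_k(H,k)\) as an \(H\)-module, so \(H\)
is self-injective.

\section{The example in the punctured plane}\label{sec:plane}

In this section \(k=\overline{\mathbb Q}\) and \(A=k[u,v]\).  Let \(X\)
be the set of triples \(p=(\alpha,\beta,r)\) with
\((\alpha,\beta)\in k^2\setminus\{(0,0)\}\) and \(r\in\N\), and put
\[
  G_p=A/\bigl((u-\alpha)^r,(v-\beta)^r\bigr).
\]
The ring \(G_p\) is self-injective: take for \(\theta\) the coefficient
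of \((u-\alpha)^{r-1}(v-\beta)^{r-1}\).  A polynomial vanishing on the
punctured plane is zero, so \(A\) embeds in \(G=\prod_{p\in X}G_p\).

\begin{proposition}\label{prop:plane}
The extension \(A\subseteq G\) is \((1,n)\)-pure for every cardinal
\(n\geq1\), but it is not \((2,1)\)-pure.
\end{proposition}

\begin{proof}
In each \(G_p\), at least one of \(u,v\) is a unit.  The equation
\(ux_1+vx_2=1\) is therefore solvable in \(G\).  Evaluation at the
origin shows that it is not solvable in \(A\).

Consider a system \(a_ix=b_i\) over \(A\), in one unknown, that is
solvable in \(G\).  Since \(A\) is Noetherian, finitely many of the
pairs \((a_i,b_i)\) generate the submodule of \(A^2\) spanned by all of
them.  We may thus assume that the system is \(ax=b\) with
\(a,b\in A^n\) and \(n\) finite.

Let \(\bar b\) be the class of \(b\) in \(N=A^n/Aa\).  Let
\(\mathfrak n=(u-\alpha,v-\beta)\) be a maximal ideal other than
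\((u,v)\).  Solvability in \(G_{(\alpha,\beta,r)}\) gives
\(\bar b\in\mathfrak n^rN\) for every \(r\).  By Krull's intersection
theorem, \(\bar b\) vanishes in \(N_{\mathfrak n}\).  So the annihilator
of \(\bar b\) lies in no maximal ideal other than \((u,v)\), and by the
Nullstellensatz it contains \(u^e\) and \(v^e\) for some \(e\).  Write
\[
  u^eb=fa,\qquad v^eb=ga,\qquad f,g\in A.
\]
If \(a=0\), then \(b=0\) and \(x=0\) is a solution.  Otherwise
\(v^ef=u^eg\), so \(f=u^ex\) for some \(x\in A\).  Cancelling \(u^e\)
gives \(b=ax\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the ring \(R\) of \eqref{eq:ring} from these data, with
\(\kappa=\aleph_0\).  It is countable because \(A\), \(\Omega\), and all
the \(G_p\) are countable and the elements of \(D\) have finite support.
By Lemma~\ref{lem:dictionary}(b) and Proposition~\ref{prop:plane}, it is
\((1,n)\)-injective for all \(n\in\N\) and is not \((2,1)\)-injective.
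For the second assertion, use the regular cardinal \(\kappa=\mu^+\) and
take \(n=\mu\).
\end{proof}

The failure can be seen in the ideal \(I=(\Delta u,\Delta v)\).  It is
proper because \(\rho(I)=(u,v)\), and its annihilator is zero because
one of its generators is a unit at each coordinate.  In a
\(1\)-injective ring every non-zero-divisor is a unit, so \(I\) consists
of zero-divisors.  Thus \(R\) is not even a McCoy ring in the sense of
\cite{TranNguyen}.  Furthermore, the finitely presented module
\(M=R^2/R(\Delta u,\Delta v)\) has projective dimension one, and
\(\Ext^1_R(M,R)\cong R/I\neq0\).  Hence the versions of the finite Baer
criterion with a bound on projective dimension, also left open in
\cite{ParraPerez}, fail for every positive bound.

\section{Finite algebras with prescribed purity}\label{sec:finite}

Let \(k\) be any field.  Call a \(k\)-algebra \(S\) \emph{nil-local} if
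it is nonzero and is generated by nilpotent elements.  Then
\(S=k\oplus\m_S\), where the nilradical \(\m_S\) is the only maximal
ideal.  A solution in \(S\) of a linear system is \emph{small} if its
entries lie in \(\m_S\).  Homomorphisms of nil-local algebras carry
small solutions to small solutions.  From now on, all systems are
finite.

We first construct an extension whose purity fails at one prescribed
size and at no size that is smaller in either coordinate.  The use of a
large socle to separate two kinds of purity goes back to Hochster
\cite{Hochster}.

\begin{lemma}\label{lem:corner}
For all \(m,n\in\N\) there are finite-dimensional nil-local
\(k\)-algebras \(A\subseteq B\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some \((m,n)\)-system over \(A\) is solvable in \(B\) but not in
\(A\).
\item Let \(m',n'\geq0\), with \(m'<m\) or \(n'<n\).  Let \(\Psi z=c\)
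be an \((m',n')\)-system over \(A\) such that \(\Psi\) has entries in
\(\m_A\).  If it has a small solution in \(B\), then it has a small
solution in \(A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(U\) be a vector space with basis \(a_{ij}\), where
\(1\leq i\leq n\) and \(1\leq j\leq m\).  Let \(Y\) have basis
\(y_1,\ldots,y_n\), and let \(V\) be the space of \(n\times n\) matrices
over \(k\) of trace zero.  Put
\[
  A=k\oplus\m_A,\qquad \m_A=U\oplus V\oplus Y.
\]
Define a commutative multiplication on \(\m_A\) by
\begin{equation}\label{eq:product}
  a_{i1}v=\sum_{l=1}^n v_{il}y_l\qquad(v=(v_{il})\in V),
\end{equation}
together with \(a_{ij}V=0\) for \(j>1\) and \(U^2=V^2=Y\m_A=0\).  All
triple products in \(\m_A\) vanish, so \(A\) is associative and
nil-local.

Set \(b_1=y_1\) and \(b_i=0\) for \(i>1\).  In the polynomial ring
\(A[x]=A[x_1,\ldots,x_m]\), put
\[
  r_i=\sum_{j=1}^m a_{ij}x_j-b_i\qquad(1\leq i\leq n),
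\]
and define
\[
  B=A[x]\big/\bigl((r_1,\ldots,r_n)+(x_1,\ldots,x_m)^2\bigr).
\]
This is a finite-dimensional nil-local algebra.  We prove (a) and (b)
for the natural map \(A\to B\).  The case \(m'=0\), \(n'=1\) of (b) then
says that this map is injective.

The system \(r_1=\cdots=r_n=0\) is solvable in \(B\) by construction.
Suppose that it had a solution in \(A\), and let \(v\) be the
\(V\)-component of the first entry.  Comparing \(Y\)-components gives
\(a_{i1}v=b_i\) for all \(i\).  By \eqref{eq:product}, \(v\) is the
matrix unit \(E_{11}\), whose trace is not zero.  This proves (a).

\smallskip
\noindent\emph{Fewer than \(m\) unknowns.}
Suppose that \(m'<m\).  The subspace \(V+Y\) is an ideal of \(A\), with
quotient \(k\oplus U\).  Consider
\[
  C=A[x]\big/\bigl((x_1,\ldots,x_m)^2+(V+Y)(x_1,\ldots,x_m)\bigr)
   =A\oplus\bigoplus_{j=1}^m(k\oplus U)x_j.
\]
Each \(r_i\) is annihilated by \(\m_C\).  The \(k\)-span \(W\) of the
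\(r_i\) is therefore an ideal of \(C\), and \(C/W\) is a quotient of
\(B\).  Map the given small solution to \(C/W\) and lift its entries to
\(C\), writing them as
\[
  z_l=z_l^0+\sum_{j=1}^m w_{lj}x_j,
  \qquad z_l^0\in\m_A,\quad w_{lj}\in k\oplus U.
\]
Let \(\bar w_{lj}\in k\) be the constant term of \(w_{lj}\).  Take one
equation \(\sum_l\psi_lz_l=\gamma\) of the system, and let \(u_l\) be
the \(U\)-component of \(\psi_l\in\m_A\).  Since the equation holds
modulo \(W\), there are \(\alpha_i\in k\) such that, in \(C\),
\begin{equation}\label{eq:rank}
  \Bigl(\sum_{l=1}^{m'}\psi_lz_l^0-\gamma\Bigr)
  +\sum_{j=1}^m\Bigl(\sum_{l=1}^{m'}\bar w_{lj}u_l\Bigr)x_j
  =\sum_{i=1}^n\alpha_ir_i.
\end{equation}
Comparing coefficients of \(x_j\), we see that the \(m\) vectors
\(\sum_i\alpha_ia_{ij}\) lie in the span of \(u_1,\ldots,u_{m'}\).  If
some \(\alpha_i\) were nonzero, these vectors would be linearly
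independent, contrary to \(m'<m\).  So all \(\alpha_i\) vanish, and
\eqref{eq:rank} gives \(\sum_l\psi_lz_l^0=\gamma\).  This applies to
every equation, so \((z_l^0)\) is a small solution in \(A\).

\smallskip
\noindent\emph{Fewer than \(n\) equations.}
Let \(0\neq y=\sum_l\eta_ly_l\in Y\).  Choose \(\xi_i\in k\) with
\(\sum_i\xi_i\eta_i=1\).  The matrix \(v=E_{11}-(\xi_i\eta_l)_{i,l}\)
has trace zero, and
\[
  a_{i1}v=b_i-\xi_iy,\qquad v^2=0\quad\text{in }A.
\]
Hence \(x_1\mapsto v\) and \(x_j\mapsto0\) for \(j>1\) define an
\(A\)-algebra homomorphism \(B\to A/yA\).

Now suppose that \(n'<n\).  Put
\(N=A^{n'}/\Psi(\m_A^{\oplus m'})\), and let \(\bar c\) and
\(\bar e_1,\ldots,\bar e_{n'}\) be the classes of \(c\) and of the
standard basis vectors.  A small solution in \(B\) gives one in each
\(A/yA\), so
\begin{equation}\label{eq:socle}
  \bar c\in yN\qquad\text{for every }0\neq y\in Y.
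\end{equation}
Suppose that \(\bar c\neq0\), and choose a \(k\)-linear form \(\theta\)
on \(N\) with \(\theta(\bar c)=1\).  Since \(n'<\dim Y\), some nonzero
\(y\in Y\) satisfies the \(n'\) linear conditions
\(\theta(y\bar e_i)=0\).  As \(y\m_A=0\), the elements \(y\bar e_i\)
span \(yN\) over \(k\).  Thus \(\theta(yN)=0\), contradicting
\eqref{eq:socle}.  Therefore \(\bar c=0\), which means that there is a
small solution in \(A\).
\end{proof}

\begin{proposition}\label{prop:finite}
For every lower set \(\Lambda\subseteq\N^2\) there are
finite-dimensional nil-local \(k\)-algebras \(A\subseteq B\) with the
following properties.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P:lift}
If \((m,n)\in\Lambda\), then every \((m,n)\)-system over \(A\) with a
small solution in \(B\) has a small solution in \(A\).
\item\label{P:fail}
If \((m,n)\notin\Lambda\), then some \((m,n)\)-system over \(A\) is
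solvable in \(B\) but not in \(A\).
\end{enumerate}
In particular, \(A\subseteq B\) is \((m,n)\)-pure if and only if
\((m,n)\in\Lambda\).
\end{proposition}

\begin{proof}
Every antichain in \(\N^2\) is finite.  Let
\((m_1,n_1),\ldots,(m_s,n_s)\) be the minimal elements of
\(\N^2\setminus\Lambda\), where \(s=0\) is allowed.  Let
\(A_t\subseteq B_t\) be given by Lemma~\ref{lem:corner} for
\((m_t,n_t)\), and put
\[
  A=k\oplus\bigoplus_{t=1}^s\m_{A_t},\qquad
  B=k\oplus\bigoplus_{t=1}^s\m_{B_t},
\]
where distinct summands of the maximal ideal multiply to zero.  Each
\(B_t\) is a subalgebra of \(B\), and the projection \(\pi_t:B\to B_t\)
is an algebra retraction that maps \(A\) onto \(A_t\).

If \((m,n)\notin\Lambda\), then \((m,n)\geq(m_t,n_t)\) for some \(t\).
The system over \(A_t\) from Lemma~\ref{lem:corner}(a) is solvable in
\(B\), and \(\pi_t\) shows that it is not solvable in \(A\).  Padding it
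with zeros proves \ref{P:fail}.

For \ref{P:lift}, let \(\Psi z=c\) be an \((m,n)\)-system with a small
solution in \(B\), where \((m,n)\in\Lambda\).  The entries of \(c\) then
lie in \(\m_A\).  If \(\Psi\) has a unit entry, solve the corresponding
equation for the corresponding unknown and substitute in the others.
This removes one equation and one unknown.  Since \(c\) has entries in
\(\m_A\), the small solutions of the old and new systems correspond
bijectively, both in \(A\) and in \(B\).  Repeating this step, we may
assume that \(\Psi\) has entries in \(\m_A\) and that the system has
size \((m',n')\), with \(0\leq m'\leq m\) and \(0\leq n'\leq n\).

Because \(\Lambda\) is a lower set, we have \(m'<m_t\) or \(n'<n_t\) for
each \(t\).  The system \(\pi_t(\Psi)z=\pi_t(c)\) has a small solution
in \(B_t\), so Lemma~\ref{lem:corner}(b) gives a small solution
\(z^{(t)}\) in \(A_t\).  Then
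\[
  \Psi\sum_tz^{(t)}=\sum_t\pi_t(\Psi)z^{(t)}=\sum_t\pi_t(c)=c,
\]
which proves \ref{P:lift}.

Finally, any solution of \(\Psi z=c\) in \(B\) has the form \(\zeta+w\),
where \(\zeta\in k^m\) and \(w\) is a small solution of
\(\Psi z=c-\Psi\zeta\).  So \ref{P:lift} implies \((m,n)\)-purity for
\((m,n)\in\Lambda\).
\end{proof}

\section{The local examples}\label{sec:local}

Fix a lower set \(\Lambda\) and a finite field \(k\), and take
\(A\subseteq B\) from Proposition~\ref{prop:finite}.  For a module \(N\)
over a ring \(S\), let \(S\ltimes N\) denote the ring \(S\oplus N\) with
\(N^2=0\).

Lemma~\ref{lem:dictionary} already gives an explicit ring with
\(\Lambda(R)=\Lambda\).  The finite ring \(G=B\ltimes\Hom_k(B,k)\) is
self-injective, by means of the form \(\theta(b,\varphi)=\varphi(1)\).
It retracts onto \(B\), so a system over \(A\) is solvable in \(G\)
exactly when it is solvable in \(B\).  Take \(X\) to be one point and
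\(\kappa=\aleph_0\).  Then \eqref{eq:ring} is the countable ring of
sequences in \(G\) that are eventually constant with eventual value in
\(A\), and it is \((m,n)\)-injective precisely for \((m,n)\in\Lambda\).

To obtain a local ring, we replace the finitely supported functions by
nilpotent elements, adjoined for one system at a time.  The recursion
follows the usual construction of existentially closed rings; for the
connection of such rings with FP-injectivity, see Menal and V\'amos
\cite{MenalVamos}.  As in Section~\ref{sec:functions}, a retraction onto
\(A\) preserves the obstruction.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If \(\Lambda=\varnothing\), take \(R=k[u,v]/(u,v)^2\), over which
\(ux=v\) is compatible and unsolvable.  Assume from now on that
\((1,1)\in\Lambda\).

We construct countable nil-local \(A\)-algebras and homomorphisms
\[
  A=R_0\longrightarrow R_1\longrightarrow R_2\longrightarrow\cdots.
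\]
Write \(R_i'=B\otimes_AR_i\).  Two conditions are maintained.
\begin{enumerate}[label=\textnormal{(I\arabic*)}]
\item\label{I:retract}
There are \(A\)-algebra homomorphisms \(\rho_i:R_i\to A\) commuting with
the transition maps.
\item\label{I:inject}
Each induced map \(R_i'\to R_{i+1}'\) is injective.
\end{enumerate}
The algebra \(R_i'\) is generated by nilpotent elements and maps onto
\(B\) by \(1\otimes\rho_i\), so it is nil-local.

There are countably many systems over each \(R_i\), and we list them
when \(R_i\) is constructed.  Fix an enumeration
\((\sigma(i),\tau(i))_{i\geq0}\) of all pairs of nonnegative integers
with \(\sigma(i)\leq i\) for each \(i\).  At stage \(i\), let
\(\Psi z=c\) be the image over \(R_i\) of the \(\tau(i)\)th system over
\(R_{\sigma(i)}\), and let \((m,n)\) be its size.

\smallskip
\noindent\emph{Case 1: the system is not solvable in \(R_i'\).}
Put \(N=R_i^n/\Psi R_i^m\) and \(R_{i+1}=R_i\ltimes N\).  The retraction
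\(R_{i+1}\to R_i\) gives both \ref{I:retract} and \ref{I:inject}.  Let
\(\lambda\) be the row whose entries are the classes in \(N\) of the
standard basis vectors.  Then \(\lambda\Psi=0\), and \(\lambda c\) is
the class of \(c\) in \(N\).  The summand \(B\otimes_AN\) of
\(R_{i+1}'\) is the cokernel of \(\Psi\) over \(R_i'\), in which the
class of \(c\) is nonzero.  Thus
\begin{equation}\label{eq:witness}
  \lambda\Psi=0\text{ in }R_{i+1},\qquad
  \lambda c\neq0\text{ in }R_{i+1}'.
\end{equation}

\smallskip
\noindent\emph{Case 2: the system is solvable in \(R_i'\), and
\((m,n)\in\Lambda\).}
Write a solution as \(\zeta+w\), where \(\zeta\in k^m\) and \(w\) has
entries in \(\m_{R_i'}\).  Put \(c'=c-\Psi\zeta\).  The map
\(1\otimes\rho_i\) takes \(w\) to a small solution in \(B\) of
\(\rho_i(\Psi)z=\rho_i(c')\).  By \ref{P:lift}, this system has a small
solution \(a\) in \(A\).  Choose \(e\) with \(w_j^e=0\) and \(a_j^e=0\)
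for all \(j\), and set
\[
  R_{i+1}=R_i[z_1,\ldots,z_m]/(\Psi z-c',\,z_1^e,\ldots,z_m^e).
\]
The substitution \(z\mapsto a\) extends \(\rho_i\) to \(R_{i+1}\).  In
particular, \(R_{i+1}\) is nonzero and hence nil-local.  The
substitution \(z\mapsto w\) defines a retraction \(R_{i+1}'\to R_i'\),
which gives \ref{I:inject}.  The vector \(\zeta+z\) solves the given
system in \(R_{i+1}\).

\smallskip
In the remaining case, put \(R_{i+1}=R_i\).  This completes the
recursion.

Let \(R=\varinjlim R_i\), a countable nil-local algebra.  By
\ref{I:retract}, there is an \(A\)-algebra homomorphism \(\rho:R\to A\).
By \ref{I:inject}, each \(R_i'\) embeds in
\(R'=B\otimes_AR=\varinjlim R_i'\).  Every system over \(R\) is the
image of the system treated at some stage.

Let \((m,n)\in\Lambda\), and take a compatible \((m,n)\)-system over
\(R\), treated at stage \(i\).  If Case~1 had occurred, then
\eqref{eq:witness} would give \(\lambda\Psi=0\) in \(R\), while
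\(\lambda c\) would be nonzero in \(R'\) and hence in \(R\).  This
contradicts compatibility.  So Case~2 occurred, and the system is
solvable in \(R\).  Thus \(\Lambda\subseteq\Lambda(R)\).

Next, the map \(R\to R'\) is injective.  Indeed, let \(c\) lie in its
kernel.  The equation \(0\cdot z=c\) is the image of an equation
\(0\cdot z=c_i\) treated at some stage \(i\).  Since \(R_i'\) embeds in
\(R'\), the element \(c_i\) vanishes in \(R_i'\).  As
\((1,1)\in\Lambda\), Case~2 applies, and \(c_i\) vanishes in
\(R_{i+1}\).  Hence \(c=0\).

Finally, let \((m,n)\notin\Lambda\), and regard the system from
\ref{P:fail} as a system over \(R\).  It is solvable in \(B\), hence in
\(R'\supseteq R\), so it is compatible.  It has no solution in \(R\),
since \(\rho\) would carry one to a solution in \(A\).  Therefore
\(\Lambda(R)=\Lambda\).
\end{proof}

\section{The example for acts}\label{sec:acts}

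For a monoid \(T\) and a set \(L\), the set \(L^T\) of all maps
\(T\to L\) is a right \(T\)-act under \((fh)(h')=f(hh')\).  Such acts
take the place of the self-injective rings \(G_p\).  Again we begin with
a finite extension of prescribed purity.

\begin{lemma}\label{lem:finite-act}
Let \(n\in\N\).  There are a finite commutative monoid \(T\) with zero,
a submonoid \(U\) containing \(0\), a finite set \(L\), and a
\(U\)-subact \(P\) of \(Q=L^T\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every set of equations over the \(U\)-act \(P\) in at most \(n\)
variables that is solvable in \(Q\) is solvable in \(P\).
\item Some finite set of equations over the \(U\)-act \(P\) in \(n+1\)
variables is solvable in \(Q\) but not in \(P\).
\end{enumerate}
\end{lemma}

\begin{proof}
All indices range over \(\{0,\ldots,n\}\).  Let \(T\) consist of
distinct elements \(1\), \(0\), \(u\), \(s_i\), \(t_i\), and \(w_{ij}\)
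for \(i\neq j\).  Define a commutative product with identity \(1\) by
\[
  s_it_i=u,\qquad s_it_j=w_{ij}\quad(i\neq j),
\]
with every other product of two nonidentity elements equal to \(0\).
Any product of three nonidentity elements is \(0\), so \(T\) is a
monoid.  Put
\[
  U=\{1,s_0,\ldots,s_n,u,0\},\qquad L=\{0,\ldots,n\}\cup\{*\}.
\]
Call \(f\in Q\) \emph{marked} if \(f(t_i)=i\) for all \(i\).  For
\(g\in\{u,0\}\), the function \(fg\) takes the same value at all the
\(t_i\), so it is not marked.  Define the \(U\)-subact
\[
  P=\{f\in Q:fg\text{ is not marked for any }g\in U\}.
\]

For (a), let \(Q_i\) be the set of \(f\in Q\) such that \(fs_i\) is not
marked.  It contains \(P\), and it is a \(U\)-subact because \(gs_i=0\)
for \(g\in U\setminus\{1\}\).  If \(f\notin Q_i\), then
\(f(u)=(fs_i)(t_i)=i\).  Each element of \(Q\) therefore lies outside at
most one of the \(n+1\) subacts \(Q_i\), and any \(n\) elements lie in a
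common \(Q_i\).  It suffices to construct a \(U\)-retraction
\(r:Q_i\to P\) for each \(i\).

For \(f\in Q_i\), obtain \(r(f)\) from \(f\) by changing the value at
\(gt_i\) to \(*\), for every \(g\in U\) such that \(fg\) is marked.
Such a \(g\) is \(1\) or \(s_j\) with \(j\neq i\), so only the values at
\(t_i\) and at the \(w_{ji}\) can change.  The map \(r\) fixes \(P\).
Also, \(r(f)\) is never marked: if \(f\) is marked, then
\(r(f)(t_i)=*\), and otherwise no value at any \(t_l\) changes.

We check that \(r(f)g=r(fg)\) for \(g\in U\setminus\{1\}\).  If
\(g\in\{u,0\}\), then \(gT\subseteq\{u,0\}\) and \(fg\in P\), so both
sides equal \(fg\).  Let \(g=s_j\).  The only position in \(s_jT\) at
which \(f\) can change is \(s_jt_i\), and it changes exactly when
\(fs_j\) is marked.  Moreover, \(s_jh=s_jt_i\) only for \(h=t_i\).
Hence \(r(f)s_j\) is obtained from \(fs_j\) by changing the value at
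\(t_i\) to \(*\) if \(fs_j\) is marked, and by making no change
otherwise.  This is \(r(fs_j)\), because \(s_jg'=0\) for
\(g'\in U\setminus\{1\}\).  Thus \(r\) is a \(U\)-map.  Since
\(r(f)g=r(fg)\) is never marked, its image lies in \(P\).  This proves
(a).

For (b), define \(a_i\in P\) by \(a_i(1)=i\) and \(a_i(h)=*\) for
\(h\neq1\).  Consider the equations
\begin{equation}\label{eq:act-system}
  x_is_i=x_0s_0,\qquad x_iu=a_i\qquad(0\leq i\leq n).
\end{equation}
Let \(f_i\in Q\) take the value \(l\) at \(s_it_l\) for each \(l\), and
the value \(*\) elsewhere.  Then \(f_iu=a_i\).  The function \(f_is_i\)
takes the value \(l\) at \(t_l\) and \(*\) elsewhere, independently of
\(i\).  So \(f_0,\ldots,f_n\) solve \eqref{eq:act-system}.  On the other
hand, every solution in \(Q\) satisfies
\[
  (x_0s_0)(t_i)=(x_is_i)(t_i)=x_i(u)=a_i(1)=i
\]
for all \(i\).  Thus \(x_0s_0\) is marked, and \(x_0\notin P\).
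\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acts}]
Take \(T,U,L,P,Q\) from Lemma~\ref{lem:finite-act}.  Let \(S\) be the
monoid of sequences in \(T\) that are eventually constant with eventual
value in \(U\).  Let \(E\) be the set of sequences in \(Q\) that are
eventually constant with eventual value in \(P\).  Both are countable,
\(S\) is commutative, and \(E\) is an \(S\)-subact of \(Q^{\N}\) under
the coordinatewise action.

Replace the coefficients and constants of \eqref{eq:act-system} by
constant sequences.  The resulting equations are solvable in
\(Q^{\N}\), so they are consistent.  They have no solution in \(E\),
since its eventual values would solve \eqref{eq:act-system} in \(P\).
Hence \(E\) is not \((n+1)\)-absolutely pure.

Now let \(\Sigma\) be a finite set of equations over \(E\), in at most
\(n\) variables, with a solution in an \(S\)-act \(E'\supseteq E\).  Let
\(\Sigma_j\) be the set of equations over the \(T\)-act \(Q\) obtained
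by taking \(j\)th coordinates.  We show that each \(\Sigma_j\) is
solvable in \(Q\).  For \(h\in T\), let \(\delta_j(h)\in S\) have entry
\(h\) at \(j\) and \(0\) elsewhere.  Extend the map \(e\mapsto e_j(1)\)
on \(E\) to an arbitrary map of sets \(\theta:E'\to L\), and define
\[
  \pi:E'\longrightarrow Q,\qquad \pi(z)(h)=\theta(z\,\delta_j(h)).
\]
For \(\sigma\in S\) we have \(\sigma\delta_j(h)=\delta_j(\sigma_jh)\),
and therefore \(\pi(z\sigma)=\pi(z)\sigma_j\).  For \(e\in E\) we have
\(\pi(e)(h)=(e_jh)(1)=e_j(h)\), so \(\pi(e)=e_j\).  Thus \(\pi\) takes a
solution of \(\Sigma\) to a solution of \(\Sigma_j\).

Since \(\Sigma\) is finite, there is \(j_0\) such that all \(\Sigma_j\)
with \(j\geq j_0\) coincide and have coefficients in \(U\) and constants
in \(P\).  By Lemma~\ref{lem:finite-act}(a), this common set of
equations has a solution in \(P\).  Use that solution at every
coordinate \(j\geq j_0\), and use any solution of \(\Sigma_j\) in \(Q\)
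at each coordinate \(j<j_0\).  The result is a solution of \(\Sigma\) in
\(E\).  Hence \(E\) is \(n\)-absolutely pure.
\end{proof}

\end{document}
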